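\documentclass[10pt,twoside,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym,theorem}
\title{Conformal metrics with constant $Q$-curvature when the GJMS operator has a non-trivial kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lemma}[trm]{Lemma}
\newtheorem{defin}[trm]{Definition}
\newtheorem{open}{Open Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\M}[1]{\mathcal{#1}}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}
\newenvironment{ex}{\medskip\noindent\emph{Example.}}{\medskip}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\maketitle

\begin{abstract}
We study the constant $Q$-curvature equation on a closed manifold of even dimension, without the usual assumption that the critical GJMS operator annihilates only the constants. When the total $Q$-curvature is less than that of the sphere, we show that a solution exists if and only if an obstruction found by Gover vanishes. For arbitrary total curvature we describe how compactness can be lost. This leads to a non-resonance condition involving the critical points of the functions in the kernel. Above the value of the sphere we prove existence under this condition and an explicit quantitative form of Gover's condition. For a trivial kernel these hypotheses reduce to those of Djadli--Malchiodi and Ndiaye.
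\end{abstract}

\section{Introduction and statement of the main theorems}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n=2m\geq4$, with critical GJMS operator $P$ and $Q$-curvature $Q$. We are interested in the equation
\begin{equation}\label{eq0}
Pu+Q=\overline Qe^{nu}\quad\textrm{on }M,\qquad \overline Q\in\R,
\end{equation}
which says that the metric $e^{2u}g$ has constant $Q$-curvature $\overline Q$. Recall that $P$ is a real, formally self-adjoint differential operator with leading part $(-\Delta)^m$, and that $P1=0$, see \cite{GJMS}, \cite{bra}, \cite{GZ}. Set
$$\Lambda:=(n-1)!\,|S^n|,\qquad \kappa:=\int_MQ,\qquad N:=\ker P,\qquad r:=\dim N-1.$$
The number $\Lambda$ is the total $Q$-curvature of the round sphere. The constant $\overline Q$ must have the sign of $\kappa$, and after adding a constant to $u$ we may take $\overline Q\in\{0,\pm\Lambda\}$.

The standard existence theory for \eqref{eq0} assumes $r=0$. This assumption can fail \cite{ES}, and the problem of understanding \eqref{eq0} without it was raised by A. Malchiodi \cite[Section 3]{mal2} and A. R. Gover \cite{gov}. The space $N$ and the linear form $\vp\mapsto\int_MQ\vp$ on $N$ are conformal invariants. Testing \eqref{eq0} with elements of $N$ gives Gover's necessary condition
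\begin{equation}\label{G}
\sign\int_MQ\vp=\sign\kappa\quad\textrm{for every }\vp\in N\textrm{ with }\vp\geq0,\ \vp\not\equiv0,
\end{equation}
where $\sign0=0$. Our first result solves the problem for $\kappa<\Lambda$, with no assumption on the kernel or on the negative spectrum of $P$.

\begin{trm}\label{sub} If $\kappa<\Lambda$, the following are equivalent.
\begin{enumerate}
\item[(a)] The conformal class $[g]$ contains a metric with constant $Q$-curvature.
\item[(b)] It contains a metric whose $Q$-curvature has everywhere the sign of $\kappa$.
\item[(c)] Condition \eqref{G} holds.
\item[(d)] Every smooth function which has everywhere the sign of $\kappa$ is the $Q$-curvature of a metric in $[g]$.
\end{enumerate}
The same is true for $\kappa\geq\Lambda$, provided that
\begin{equation}\label{A}
\textrm{for every }x\in M\textrm{ there is }\vp\in N\textrm{ with }\vp\geq0\textrm{ and }\Lambda\vp(x)>\int_MQ\vp.
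\end{equation}
\end{trm}

For $\kappa<\Lambda$, condition \eqref{A} holds with $\vp=1$. For $\kappa=\Lambda$ it holds unless there is a point $x_0$ with $\int_MQ\vp=\Lambda\vp(x_0)$ for all $\vp\in N$.

When $r=0$, solutions can blow up only if $\kappa$ is a positive integer multiple of $\Lambda$. A larger kernel allows one more kind of blow-up.

\begin{trm}\label{comp} Let $\kappa\neq0$ and let $u_j$ be solutions of \eqref{eq0} with $\overline Q=\Lambda\sign\kappa$. Along a subsequence one of the following holds.
\begin{enumerate}
\item[(i)] $u_j$ converges in $C^\infty(M)$.
\item[(ii)] $\kappa=I\Lambda$ for an integer $I\geq1$, and $e^{nu_j}\rightharpoonup\sum_{i=1}^I\delta_{x_i}$ as measures.
\item[(iii)] $\kappa>0$ and $e^{nu_j}\rightharpoonup\sum_{i=1}^I\delta_{x_i}+\nu$, where, for some non-constant $\vp\in N$ with $\min\vp=0$, the points $x_i$ are critical points of $\vp$, not necessarily distinct, and $\nu\geq0$ is a measure supported in $\{\vp=0\}$.
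\end{enumerate}
\end{trm}

\begin{defin}\label{res} Let $\kappa>0$. We call $[g]$ \emph{resonant} if $\kappa/\Lambda$ is an integer, or if there are $\vp$, $x_1,\ldots,x_I$ $(I\geq0)$ and $\nu$ as in (iii) such that
\begin{equation}\label{wall}
\frac1\Lambda\int_MQ\psi=\sum_{i=1}^I\psi(x_i)+\int_M\psi\,d\nu\quad\textrm{for every }\psi\in N.
\end{equation}
\end{defin}

Thus the set of solutions is compact if $\kappa<0$, or if $\kappa>0$ and $[g]$ is not resonant. The linear forms which can appear on the right of \eqref{wall} form a closed set of measure zero in $N^*$, see Lemma \ref{sard}. For large total curvature we have

\begin{trm}\label{super} Let $\kappa>\Lambda$ and $\ell:=\lfloor\kappa/\Lambda\rfloor$. Assume that $[g]$ is not resonant and that
\begin{equation}\label{D}
\int_MQ\vp>\big(\kappa-\ell\Lambda+(r-1)\Lambda\big)\max_M\vp
\end{equation}
for every non-constant $\vp\in N$ with $\min\vp=0$. Then $[g]$ contains a metric with constant $Q$-curvature. Moreover every smooth positive function is the $Q$-curvature of a metric in $[g]$.
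\end{trm}

The coefficient in \eqref{D} is less than $r\Lambda$, however large $\kappa$ is. For instance, let $N$ be spanned by $1$ and $\vp$, with $\min\vp=0$ and $\max\vp=1$. Then \eqref{G} and \eqref{D} read respectively
$$0<\int_MQ\vp<\kappa\qquad\textrm{and}\qquad\kappa-\ell\Lambda<\int_MQ\vp<\ell\Lambda.$$
If $\vp$ is a Morse function and $\kappa/\Lambda$ is not an integer, non-resonance excludes only finitely many further values of $\int_MQ\vp$. Unlike Theorem \ref{sub}, Theorem \ref{super} gives only a sufficient condition. Proposition \ref{sharp} shows that, for the equation with a general function in place of $Q$, condition \eqref{G} alone is not enough once $\kappa>\Lambda$.

\medskip

The case $r=0$ is well understood away from resonance. For $P\geq0$ and $\kappa<\Lambda$, existence is due to A. Chang and P. Yang \cite{CY} in dimension $4$, and to S. Brendle \cite{bre} in general. Z. Djadli and A. Malchiodi \cite{DM} for $n=4$, and C. B. Ndiaye \cite{ndi} for all even $n$, allowed negative eigenvalues and any $\kappa$ which is not a positive integer multiple of $\Lambda$. For $r=0$, Theorem \ref{super} is their theorem, and Theorem \ref{comp} is contained in \cite{mal1}, \cite{DR}, \cite{ndi}, \cite{mar2}.

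For $r\geq1$, obstructions were studied in \cite{gov} and \cite{CGJP}. Whether \eqref{G} can fail is a separate question, which plays no role here. The case $\kappa=0$ of Theorem \ref{sub} is linear and appears in \cite{mal2}, \cite{gov}. The closest existence result known to us is that of A. Fardoun and R. Regbaoui \cite{FR}, who proved convergence of the $Q$-curvature flow for $\kappa<0$ under a condition on the nodal domains of the functions in $N$. We claim no novelty for Theorem \ref{sub} when $\kappa<0$ and $P\geq0$. We know of no earlier general existence or compactness theorem for $r\geq1$ and $\kappa>0$. On Euclidean domains, concentration on the zero set of a polyharmonic function was found in \cite{ARS}, see also \cite{mar2}.

Our starting point is an idea of L. Martinazzi \cite[Theorem 2 and Lemma 13]{mar}. He writes a solution on $\R^{2m}$ as $v+p$, where $v$ is a logarithmic potential and $p$ is a polynomial in the kernel of $\Delta^m$. Since $v$ is bounded below outside a set of finite measure, the finiteness of the volume forces the leading part of $p$ to be non-positive, and the solution is then controlled away from the zeros of that leading part. We use the same argument with $N$ in place of the polynomials. We also borrow the exponential estimate of Brezis and Merle \cite{BM}, the symmetrized Pohozaev identity (compare \cite{OS}), the duality with entropy \cite{CLMP}, Aubin's use of moment conditions to prevent concentration \cite{aub}, the formal barycenters of \cite{BC} and \cite{DM}, and Struwe's monotonicity trick \cite{str}. The main new steps are the quantization in Proposition \ref{blow} and the linking in Lemmas \ref{balls} and \ref{link}.

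\medskip

Section \ref{s2} contains the blow-up analysis and the proofs of Theorems \ref{sub} and \ref{comp}. Theorem \ref{super} is proved in Section \ref{s3}, and its hypotheses are discussed in Section \ref{s4}. Some questions are listed in Section \ref{s5}. We identify a function $f$ with the measure $f\,d\mathrm{vol}_g$, and write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing. Constants $C$ may vary from one occurrence to the next.

\section{Proof of Theorems \ref{sub} and \ref{comp}}\label{s2}

Put $L:=P/(n\Lambda)$, $q:=Q/\Lambda$, $k:=\kappa/\Lambda$ and $\sigma:=\sign k$. For $k\neq0$ and $w=nu$, equation \eqref{eq0} becomes
\begin{equation}\label{eqw}
Lw+q=\sigma e^w.
\end{equation}
In the proofs $q$ may be any smooth function. This takes care of non-constant curvatures. Indeed, if $h>0$, then $Lw+q=\sigma he^w$ is equation \eqref{eqw} for $w+\log h$, with $q-L\log h$ in place of $q$, and this change does not affect the integrals of $q$ against $N$.

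Let $G$ be the inverse of $L$ on $N^\perp$, extended by zero on $N$, and let $G(x,y)$ be its symmetric kernel. Let $d$ be the distance and $\iota$ half the injectivity radius, and set
$$K(x,y):=\log\frac{1+\diam M}{d(x,y)}\geq0.$$

\begin{lemma}\label{green} We have $|G-2nK|\leq C$ and $|\nabla_xG|\leq C/d$. Where $d<\iota$, we also have $|\nabla_x(G-2nK)|\leq C$.
\end{lemma}

\begin{proof} The operator $P-(-\Delta)^m$ is real and self-adjoint of order less than $n$, hence of order at most $n-2$. So in normal coordinates at $y$, $P$ differs from the Euclidean $(-\Delta)^m$ by an operator whose coefficients of order $n$ and $n-1$ are $O(|x|^2)$ and $O(|x|)$ respectively. The Euclidean fundamental solution is $\frac2\Lambda\log\frac1{|x|}$. Let $\Gamma$ be $-2n\log d$ multiplied by a cut-off which equals $1$ for $d\leq\iota$ and $0$ for $d\geq3\iota/2$. Then $L\Gamma(\cdot,y)=\delta_y+O(d^{2-n})$. Therefore $L(G-\Gamma)(\cdot,y)$ is bounded in $L^s$ for $\frac n{n-1}<s<\frac n{n-2}$, uniformly in $y$. The component of $(G-\Gamma)(\cdot,y)$ in $N$ is bounded too. Hence $(G-\Gamma)(\cdot,y)$ is bounded in $W^{n,s}\subset C^1$.
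\end{proof}

\begin{lemma}\label{jensen} Let $A,a,\gamma>0$ with $\gamma a<n$. Let $\mu\geq0$ be a measure with $\mu(M)\leq A$, let $0<\rho\leq1$, and set $\Omega:=\{x:\mu(B_\rho(x))\leq a\}$. Then
$$\int_\Omega\exp\Big(\gamma\int_MK(x,y)\,d\mu(y)\Big)dx\leq C\rho^{-\gamma A},$$
with $C$ independent of $\mu$ and $\rho$.
\end{lemma}

\begin{proof} The complement of $B_\rho(x)$ contributes a factor at most $C\rho^{-\gamma A}$. For $x\in\Omega$, Jensen's inequality gives
$$\exp\Big(\gamma\int_{B_\rho(x)}K(x,y)\,d\mu(y)\Big)\leq1+\frac1a\int_Me^{\gamma aK(x,y)}d\mu(y).$$
Integrate in $x$ and use $\gamma a<n$.
\end{proof}

We now consider functions $w_j\in C^1(M)$ such that the measures $\mu_j:=e^{w_j}$ have a fixed mass and converge weakly to a measure $\mu$, and such that
\begin{equation}\label{dec}
w_j=v_j+p_j,\qquad v_j=\beta_jG\mu_j+f_j,\qquad p_j\in N,
\end{equation}
where $\beta_j\to\beta\in\R$ and $f_j$ is bounded in $C^1(M)$. Set $c_j:=\max p_j$ and $t_j:=\max p_j-\min p_j$. Since $N$ is finite dimensional, $|\nabla p_j|\leq Ct_j$.

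For a smooth vector field $X$ let
$$H_X(x,y):=X(x)\cdot\nabla_xG(x,y)+X(y)\cdot\nabla_yG(x,y).$$
The identity $\int_M\diver(e^{w_j}X)=0$ reads
\begin{equation}\label{poh}
\int\diver X\,d\mu_j+\frac{\beta_j}2\iint H_X\,d\mu_jd\mu_j+\int X\cdot\nabla(f_j+p_j)\,d\mu_j=0.
\end{equation}
By Lemma \ref{green}, $|H_X|\leq C(|X(x)|+|X(y)|)/d$. If $d(x,y)<\iota$ and $\gamma$ is the minimizing unit speed geodesic from $x$ to $y$, the first variation formula gives
$$H_X(x,y)=-\frac{2n}{d(x,y)}\int_\gamma g(\nabla_{\dot\gamma}X,\dot\gamma)+O(|X(x)|+|X(y)|).$$
In particular $|H_X|\leq C\|X\|_{C^1}$ everywhere.

Fix a smooth $\chi$ with $0\leq\chi\leq1$, $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. For small $s$ let $X_{z,s}:=\chi(|x|/s)x$ in normal coordinates at $z$. These fields are bounded in $C^1$, and for $X=X_{z,s}$ and $\rho\leq s/2$,
\begin{equation}\label{radial}
\diver X=n+O(\rho)\ \textrm{ on }B_\rho(z),\qquad H_X=-2n+O(\rho)\ \textrm{ on }B_\rho(z)\times B_\rho(z).
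\end{equation}

\begin{lemma}\label{mass} Suppose that $z_j\in M$, $\rho_j/s_j\to0$, $s_j(1+t_j)\to0$, and
$$\mu_j(B_{\rho_j}(z_j))\to a>0,\qquad\mu_j\big(B_{s_j}(z_j)\setminus B_{\rho_j}(z_j)\big)\to0.$$
Then $\beta a=1$.
\end{lemma}

\begin{proof} Take $X=X_{z_j,s_j}$ in \eqref{poh}. The first term tends to $na$, and the last is $O(s_j(1+t_j))$. In the double integral, the pairs with a point in the annulus contribute $o(1)$, and $H_X=0$ if both points lie outside $B_{s_j}(z_j)$. If $x\in B_{\rho_j}(z_j)$ and $y\notin B_{s_j}(z_j)$, then $|H_X|\leq C\rho_j/s_j$. By \eqref{radial} we obtain $na-n\beta a^2=0$.
\end{proof}

\begin{prop}\label{blow} In the situation of \eqref{dec}, one of the following holds along a subsequence.
\begin{enumerate}
\item[(i)] $v_j$ and $p_j$ are bounded in $C^1(M)$.
\item[(ii)] $\beta>0$ and $\mu=\beta^{-1}\sum_{i=1}^I\delta_{x_i}$ with $I\geq1$.
\item[(iii)] $t_j\to\infty$, the functions $(c_j-p_j)/t_j$ converge to some $\vp\in N$ with $\min\vp=0$ and $\max\vp=1$, and $\nabla\vp=0$ on the support of $\mu$. The restriction of $\mu$ to $\{\vp>0\}$ vanishes if $\beta\leq0$, and has the form $\beta^{-1}\sum_{i=1}^I\delta_{x_i}$, $I\geq0$, if $\beta>0$.
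\end{enumerate}
\end{prop}

\begin{proof} We pass to subsequences without further mention. By Lemma \ref{green}, $v_j$ is bounded in $L^1$ and $v_j\leq2n\beta_j^+\int K\,d\mu_j+C$. Lemma \ref{jensen}, applied to $\beta_j^+\mu_j$ with $\gamma=4n$ and $a=1/8$, gives
\begin{equation}\label{good}
\int_{\Omega_j(\rho)}e^{2v_j}\leq C\rho^{-C},\qquad\Omega_j(\rho):=\{x:\beta_j^+\mu_j(B_\rho(x))\leq1/8\}.
\end{equation}
Next we bound $p_j$ from above, as in \cite{mar}. For $\ve>0$, the set $\{p_j\geq c_j-\ve t_j\}$ contains a ball of radius $\ve/C$. By the $L^1$ bound, $v_j\geq-C_\ve$ on at least half of this ball. Since $\int e^{v_j+p_j}$ is fixed,
\begin{equation}\label{cj}
c_j\leq\ve t_j+C_\ve\quad\textrm{for every }\ve>0.
\end{equation}

\noindent\emph{Case 1: $t_j$ is bounded.} Then $c_j\leq C$. Consider the finite set $S:=\{x:\beta\mu(\{x\})\geq1/8\}$. Every compact subset of $M\setminus S$ lies in $\Omega_j(\rho)$ for some $\rho>0$ and all large $j$. So $e^{v_j}$ is bounded in $L^2_{\rm loc}(M\setminus S)$.

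If $S=\emptyset$, then $\mu_j$ is bounded in $L^2$. By Lemma \ref{green}, $v_j$ is bounded in $C^0$, and then in $C^1$. The fixed mass bounds $c_j$ from below, and (i) holds.

If $x_0\in S$, then $\beta>0$. Lemma \ref{mass} applies with $z_j=x_0$, $s_j\to0$ sufficiently slowly and $\rho_j=s_j^2$. It gives $\mu(\{x_0\})=1/\beta$. Hence $\liminf v_j(x)\geq2nK(x,x_0)-C$ for every $x$, and $\int e^{v_j}\to\infty$ by Fatou's lemma. Thus $c_j\to-\infty$, so $\mu(M\setminus S)=0$ and (ii) holds.

\medskip

\noindent\emph{Case 2: $t_j\to\infty$.} The functions $(c_j-p_j)/t_j$ converge smoothly to some $\vp\in N$ with $\min\vp=0$ and $\max\vp=1$. Take $X=\nabla\vp$ in \eqref{poh} and divide by $t_j$. In the limit $\int|\nabla\vp|^2d\mu=0$.

Let $\delta_j:=t_j^{-3}$, and let $F\subset\{\vp>0\}$ be compact. By \eqref{cj} there is $\ve>0$ such that $p_j\leq-\ve t_j$ on $F$ for large $j$. So \eqref{good} yields
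\begin{equation}\label{small}
\mu_j\big(F\cap\Omega_j(\delta_j)\big)\leq Ct_j^Ce^{-\ve t_j}\to0.
\end{equation}
If $\beta\leq0$, then $\Omega_j(\delta_j)=M$ for large $j$, and we are done.

Let $\beta>0$. Choose a maximal $2\delta_j$-separated subset $\{z_j^1,\ldots,z_j^J\}$ of $M\setminus\Omega_j(\delta_j)$. The balls $B_{\delta_j}(z_j^i)$ are disjoint and have mass at least $1/(8\beta_j)$, so we may assume that $J$ does not depend on $j$. We may also assume that each $z_j^i$ converges, and that each ratio $d(z_j^i,z_j^{i'})/\delta_j$ has a limit in $[0,\infty]$. Call $i$ and $i'$ equivalent if this limit is finite, and pick one sequence $z_j$ from each class. For a large fixed $C_0$, the balls $B_{\rho_j}(z_j)$ with $\rho_j:=C_0\delta_j$ cover $M\setminus\Omega_j(\delta_j)$. Choose $s_j\leq t_j^{-2}$ with $s_j/\delta_j\to\infty$ so slowly that the balls $B_{s_j}(z_j)$ are disjoint.

If $z_j$ converges to a point of $\{\vp>0\}$, then by \eqref{small} the annulus $B_{s_j}(z_j)\setminus B_{\rho_j}(z_j)$ has mass $o(1)$. Lemma \ref{mass} gives $\mu_j(B_{\rho_j}(z_j))\to1/\beta$. Together with \eqref{small}, this proves (iii).
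\end{proof}

\noindent\emph{Proof of Theorem \ref{comp}.} The functions $w_j=nu_j$ solve \eqref{eqw}. So $\mu_j$ has mass $|k|$, and \eqref{dec} holds with $\beta_j=\sigma$ and $f_j=-Gq$. Apply Proposition \ref{blow}. In case (i), elliptic regularity gives smooth convergence of a subsequence. If $k>0$, the other two cases are those of the theorem. If $k<0$, case (ii) is excluded, and (iii) would give $\int q\vp=-\int\vp\,d\mu=0$. This contradicts \eqref{G}, which holds because solutions exist.
\hfill$\square$

\medskip

\noindent\emph{Proof of Theorem \ref{sub}.} The implications (d)$\Rightarrow$(a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. If $\kappa=0$, then \eqref{G} means $Q\perp N$, and (d) follows from the Fredholm alternative. It remains to solve \eqref{eqw} for $k\neq0$, assuming \eqref{G} and \eqref{A}.

Let $N_0$ be the space of functions in $N$ with mean zero, and set $b(p):=k^{-1}\int qp$. Applying \eqref{G} to $\max p-p$ and using compactness, we find $c>0$ such that $\max p-b(p)\geq c\|p\|_\infty$ on $N_0$. As in the proof of \eqref{cj}, $\log\int e^p\geq\max p-\ve\|p\|_\infty-C_\ve$. Hence for $v\in C^0(M)$ the strictly convex function
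$$N_0\ni p\mapsto\log\int_Me^{v+p}-b(p)$$
is coercive, uniformly for bounded $v$. Add a constant to its minimizer to obtain $p(v)\in N$ with $\int e^{v+p(v)}=|k|$. The map $v\mapsto p(v)$ is continuous and bounded on bounded sets, and the minimality gives
\begin{equation}\label{mom}
\sigma e^{v+p(v)}-q\perp N.
\end{equation}
So $T(v):=G(\sigma e^{v+p(v)}-q)$ is a continuous compact map of $C^0(M)$ into itself. If $v$ is a fixed point, then $w=v+p(v)$ solves \eqref{eqw}, and it is smooth by elliptic regularity.

By the Leray--Schauder theorem it suffices to bound the solutions of $v=\tau T(v)$, $0\leq\tau\leq1$. Suppose that $v_j=\tau_jT(v_j)$ and $\|v_j\|_\infty\to\infty$. Then \eqref{dec} holds with $p_j=p(v_j)$, $\beta_j=\sigma\tau_j$ and $f_j=-\tau_jGq$, and we are in case (ii) or (iii) of Proposition \ref{blow}. By \eqref{mom}, $\sigma\mu-q\perp N$. If one of the atoms $\beta^{-1}\delta_{x_i}$ is present, then $\sigma=1$ and $\beta^{-1}\geq1$. Hence $\int q\psi\geq\psi(x_i)$ for every non-negative $\psi\in N$, contrary to \eqref{A}. Otherwise we are in case (iii) with $\mu$ supported in $\{\vp=0\}$. Then $\int q\vp=0$, contrary to \eqref{G}.
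\hfill$\square$

\section{Proof of Theorem \ref{super}}\label{s3}

Throughout this section $1\leq\ell<k<\ell+1$ and \eqref{D} holds. Let $E^\pm\subset H^m(M)$ be the closed spans of the eigenfunctions of $L$ with positive and negative eigenvalues, and split $G=G^++G^-$ accordingly. The space $E^-$ is finite dimensional, so $G^-$ has a smooth kernel. We work in the Hilbert space
$$\M H:=E^+\oplus N_0,\qquad\|v\|^2:=\langle Lv^+,v^+\rangle+\|v^0\|_{L^2}^2\quad\textrm{for }v=v^++v^0,$$
whose norm is equivalent to that of $H^m$. We denote by $\Pi_0$ the $L^2$ projection onto $N_0$.

We first eliminate the negative directions. For $v\in\M H$ let
$$\Psi(v):=\min_{z\in E^-}\Big(k\log\int_Me^{v+z}-\int_Mq(v+z)-\frac12\langle Lz,z\rangle\Big).$$
The function being minimized is coercive and uniformly convex in $z$. Its minimizer $z(v)$ satisfies
$$z(v)=G^-(\mu^v-q),\qquad\textrm{where}\quad\mu^v:=\frac{ke^{v+z(v)}}{\int_Me^{v+z(v)}}.$$
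In particular $z(v)$ is bounded in $C^1$, independently of $v$. By the Moser--Trudinger inequality \cite{fon}, $e^v$ is bounded in every $L^s$, $s<\infty$, on bounded subsets of $H^m$. With the implicit function theorem and Rellich's theorem, it follows that $\Psi$ is smooth, that $\Psi'(v)\xi=\langle\mu^v-q,\xi\rangle$, and that $\Psi'$ is a compact map. For $\lambda\geq0$ set
$$I_\lambda(v):=\frac12\langle Lv,v\rangle+\frac\lambda2\|v\|^2-\Psi(v).$$

\begin{lemma}\label{lower} Let $0<a<1$ and $0<\rho\leq1$. If $\Pi_0(\mu^v-q)=0$ and $\mu^v(B_\rho(x))\leq a$ for every $x$, then $I_0(v)\geq-C(a,\rho)$.
\end{lemma}

\begin{proof} Write $\mu=\mu^v=e^w$ and $z=z(v)$. Then
$$k\log\int e^{v+z}=\langle\mu,v+z\rangle-\int we^w+k\log k.$$
Since $z$ is bounded and $\langle\mu-q,v^0\rangle=0$, we get
\begin{align*}
I_0(v)&=\frac12\langle Lv^+,v^+\rangle-\langle\mu-q,v^+\rangle+\int we^w+O(1)\\
&\geq\int we^w-\frac12\langle G^+(\mu-q),\mu-q\rangle-C\ \geq\ \int(w-U)e^w-C,
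\end{align*}
where $U(x):=n\int K(x,y)\,d\mu(y)$. Now $(U-w)e^w\leq e^U$, and $\int e^U\leq C(a,\rho)$ by Lemma \ref{jensen} with $\gamma=n$.
\end{proof}

Let $\M C$ be the set of measures $\tau=\sum_{i=1}^\ell m_i\delta_{x_i}$ with $m_i\geq0$ and $\sum m_i\leq k$. It is compact in the weak topology. Let $\partial\M C$ consist of those of mass $k$. For small $\delta>0$, replace each $\delta_{x_i}$ by the probability density proportional to $(1-d(\cdot,x_i)/\delta)^+$. Call the result $\tau_\delta$, and put $v_\tau:=G^+\tau_\delta$. The map $\tau\mapsto v_\tau$ is continuous from $\M C$ to $\M H$.

\begin{lemma}\label{upper} As $\delta\to0$ we have $I_0(v_\tau)\to-\infty$, uniformly for $\tau\in\partial\M C$. For every $\rho>0$, the mass of $\mu^{v_\tau}$ outside the $\rho$-neighborhood of the support of $\tau$ tends to $0$, uniformly for $\tau\in\partial\M C$.
\end{lemma}

\begin{proof} Write $v=v_\tau$. Since $K\geq0$ and $\sum m_i^2\geq k^2/\ell$, Lemma \ref{green} gives
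$$\langle Lv,v\rangle=\langle\tau_\delta,v\rangle\geq\frac{2nk^2}\ell\log\frac1\delta-C.$$
Since $\tau_\delta\leq C\delta^{-n}$, Jensen's inequality for the probability measure $\tau_\delta/k$ gives
$$k\log\int e^v\geq\langle\tau_\delta,v\rangle-nk\log\frac1\delta-C.$$
Both $z(v)$ and $\int qv=\langle\tau_\delta,G^+q\rangle$ are bounded. Hence
$$I_0(v)\leq-nk\Big(\frac k\ell-1\Big)\log\frac1\delta+C.$$
The same inequalities show that $\int e^v\to\infty$, while $v\leq C_\rho$ outside the $\rho$-neighborhood of the support of $\tau$ when $\delta<\rho/2$.
\end{proof}

We now construct a set on which Lemma \ref{lower} applies and which links with the functions $v_\tau$, $\tau\in\partial\M C$. Let $\B$ be the closed $L^2$ unit ball of $N_0$. If $r=0$, then $\B=\{0\}$ and $\partial\B=\emptyset$. For $s\in\partial\B$ put $\vp_s:=s-\min s$. By \eqref{D} and compactness we can fix $\theta\in(0,1)$ and $\eta>0$ such that $k-\ell\theta<1$ and
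\begin{equation}\label{theta}
k\eta+\big(k-(\ell-r+1)\theta\big)\max\vp_s<\int_Mq\vp_s\quad\textrm{for all }s\in\partial\B.
\end{equation}

\begin{lemma}\label{balls} There are a chart of $M$ with image $\R^n$, a number $\ve>0$ and continuous maps $a_1,\ldots,a_\ell:\B\to\R^n$ with the following properties. For each $s\in\B$, the open coordinate balls $B_i(s)$ with center $a_i(s)$ and radius $\ve$ are disjoint. For each $s\in\partial\B$, we have $\vp_s<\eta$ on all but at most $r-1$ of them.
\end{lemma}

\begin{proof} We may assume $r\geq1$. The sphere $\partial\B$ has dimension $r-1$. So it has a finite open cover $U_1,\ldots,U_T$ in which each point lies in at most $r$ sets, and which is so fine that there are points $y_\alpha\in M$ with $\vp_s(y_\alpha)<\eta/2$ for all $s\in U_\alpha$. We may take the $y_\alpha$ distinct. Since $M$ is connected and $n\geq2$, there is a chart with image $\R^n$ in which $y_\alpha=(\alpha,0,\ldots,0)$.

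Let $(\zeta_\alpha)$ be a partition of unity subordinate to the cover. For $s\in\partial\B$ let $F_s:(0,1)\to\{1,\ldots,T\}$ be the non-decreasing step function which equals $\alpha$ on an interval of length $\zeta_\alpha(s)$, and set
$$b_i(s):=\ell\int_{(i-1)/\ell}^{i/\ell}F_s(t)\,dt.$$
The $b_i$ are continuous, and $F_s$ has at most $r-1$ jumps. So, with at most $r-1$ exceptions, $b_i(s)$ equals an index $\alpha$ with $s\in U_\alpha$. Extend the $b_i$ continuously to $\B$, put $a_i(s):=(b_i(s),3i\ve,0,\ldots,0)$, and take $\ve$ small.
\end{proof}

Let $e_0:=(1,0,\ldots,0)\in\R^{n+1}$ and let $\Sigma$ be the sphere $\{y\in\R^{n+1}:|2y-e_0|=1\}$. Define $Y:\R^n\to\Sigma$ by
$$Y(x):=\frac{(1,\xi)}{1+|\xi|^2},\quad\xi=xe^{1/(1-|x|^2)},\qquad\textrm{for }|x|<1,$$
and $Y(x):=0$ otherwise. This map is smooth, and is a bijection from the open unit ball onto $\Sigma\setminus\{0\}$. Put $Y_{i,s}(x):=Y((x-a_i(s))/\ve)$, extended by zero to $M$. For a measure $\mu$ and $s\in\B$ let
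$$\Theta(\mu,s):=\Big(\int_MY_{i,s}\,d\mu-\theta e_0\Big)_{1\leq i\leq\ell}\in\R^{\ell(n+1)}.$$
Let $\M Z$ be the set of non-negative measures $\mu$ of mass $k$ such that $\Theta(\mu,s)=0$ for some $s\in\B$.

\begin{lemma}\label{Z} There are $a<1$ and $\rho\in(0,1]$ such that $\mu(B_\rho(x))\leq a$ for all $\mu\in\M Z$ and $x\in M$. If $\mu\geq0$ has mass $k$ and $\Theta(\mu,s)=0$ with $s\in\partial\B$, then $\langle\mu-q,s\rangle<0$.
\end{lemma}

\begin{proof} Let $\Theta(\mu,s)=0$ and $M_i:=\mu(B_i(s))$. The first component of $Y$ is at most $1$, so $M_i\geq\theta$ for every $i$. Consequently $M_i\leq k-(\ell-1)\theta$, and the mass outside the balls is at most $k-\ell\theta$. The vector $2Y_{i,s}-e_0$ has length one, and its integral over $B_i(s)$ is $(2\theta-M_i)e_0$. So an atom of mass $\alpha$ in $B_i(s)$ satisfies $\alpha\leq|2\theta-M_i|+M_i-\alpha$, that is, $\alpha\leq\max\{\theta,M_i-\theta\}$. Hence every atom of $\mu$ has mass at most $\max\{\theta,k-\ell\theta\}<1$. Since $\M Z$ is weakly compact, the first claim follows.

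If $s\in\partial\B$, then by Lemma \ref{balls} the set $\{\vp_s<\eta\}$ has mass at least $(\ell-r+1)\theta$. So $\int\vp_s\,d\mu<\int q\vp_s$ by \eqref{theta}. As $\mu-q$ has total mass zero, this is the second claim.
\end{proof}

By Lemmas \ref{lower} and \ref{Z}, there is a constant $c_*$ such that
$$I_0\geq c_*\quad\textrm{on}\quad\M A:=\{v\in\M H:\mu^v\in\M Z,\ \Pi_0(\mu^v-q)=0\}.$$
Take $\rho$ from Lemma \ref{Z}. By Lemma \ref{upper} we can fix $\delta$ so small that, for all $\tau\in\partial\M C$, we have $I_0(v_\tau)\leq c_*-2$ and $\mu^{v_\tau}$ has mass less than $k-\ell$ outside the $\rho$-neighborhood of the support of $\tau$. Then every convex combination of $\mu^{v_\tau}$ and $\tau$ gives mass greater than $1$ to some ball of radius $\rho$. Therefore
\begin{equation}\label{notZ}
(1-t)\mu^{v_\tau}+t\tau\notin\M Z\quad\textrm{for }\tau\in\partial\M C,\ 0\leq t\leq1.
\end{equation}
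Let $\M F$ be the non-empty class of continuous maps $\Phi:\M C\to\M H$ with $\Phi(\tau)=v_\tau$ on $\partial\M C$.

\begin{lemma}\label{link} The image of every $\Phi\in\M F$ meets $\M A$.
\end{lemma}

\begin{proof} Write $\mu_\tau:=\mu^{\Phi(\tau)}$. We must find a zero of the map
$$\Xi_0:\M C\times\B\to\R^{\ell(n+1)}\times N_0,\qquad\Xi_0(\tau,s):=\big(\Theta(\mu_\tau,s),\ \Pi_0(\mu_\tau-q)\big).$$
Perform in succession the three homotopies, each with $0\leq t\leq1$,
\begin{gather*}
\big(\Theta(\mu_\tau,s),\ (1-t)\Pi_0(\mu_\tau-q)-ts\big),\qquad\big(\Theta(\mu_\tau,(1-t)s),\ -s\big),\\
\big(\Theta((1-t)\mu_\tau+t\tau,0),\ -s\big).
\end{gather*}
None of them vanishes on $\partial\M C\times\B$, by \eqref{notZ}. None vanishes on $\M C\times\partial\B$: for the first this is the second claim of Lemma \ref{Z}, and for the others it is evident. We obtain a homotopy $\Xi_t$, $0\leq t\leq1$, ending at $\Xi_1(\tau,s)=(\Theta(\tau,0),-s)$.

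Every sufficiently small $y=(y_1,\ldots,y_\ell,y')$ has exactly one preimage under $\Xi_1$. Indeed $s=-y'$, and $\tau$ must have an atom in each of the $\ell$ balls $B_i(0)$, hence exactly one in each. The equation $m_iY_{i,0}(x_i)=\theta e_0+y_i$ then determines $x_i$ and $m_i$, and $\sum m_i$ is close to $\ell\theta<k$.

Suppose that $\Xi_0$ has no zero. Then $|\Xi|$ has a positive lower bound on the set
$$W:=\{t=0\}\cup\{\tau\in\partial\M C\}\cup\{s\in\partial\B\}\subset[0,1]\times\M C\times\B.$$
Call a continuous function on $[0,1]\times\M C\times\B$ smooth if it is smooth in the variables $t$, $m_i$, $x_i$, $s$. Such functions are dense by the Stone--Weierstrass theorem, and $\Xi_1$ is smooth. So we may assume that the whole homotopy is smooth, keeping $\Xi_1$ and a positive lower bound on $W$.

The target has dimension $\ell(n+1)+r$. The points where $\tau$ has fewer than $\ell$ atoms are parametrized by $1+(\ell-1)(n+1)+r$ variables, so their image has measure zero. The remaining points outside $W$ form a manifold of dimension $\ell(n+1)+r+1$, whose boundary lies in $\{t=1\}$. By Sard's theorem, for almost every small $y$ the compact set $\Xi^{-1}(y)$ is contained in this manifold, and is a one-dimensional manifold with boundary $\Xi_1^{-1}(y)$. But a compact one-dimensional manifold cannot have exactly one boundary point.
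\end{proof}

Fix $\lambda_0>0$ such that $I_{\lambda_0}(v_\tau)\leq c_*-1$ on $\partial\M C$. By Lemma \ref{link}, the non-decreasing function
$$c(\lambda):=\inf_{\Phi\in\M F}\max_{\M C}I_\lambda\circ\Phi,\qquad0\leq\lambda\leq\lambda_0,$$
satisfies $c_*\leq c(\lambda)<\infty$.

\begin{lemma}\label{mono} There are $\lambda_j\downarrow0$ and critical points $v_j$ of $I_{\lambda_j}$ with $\lambda_j\|v_j\|^2\to0$.
\end{lemma}

\begin{proof} We follow \cite{str}. Let $c$ be differentiable at $\lambda\in(0,\lambda_0)$, and put $R^2:=2c'(\lambda)+6$. We claim that $I_\lambda$ has a critical point with $\|v\|\leq R+2$. Suppose not. Since $\lambda>0$, the gradient of $I_\lambda$ is an invertible linear map minus a compact map. So its norm is at least some $\alpha>0$ on that ball.

For small $h>0$ choose $\Phi\in\M F$ with $\max I_{\lambda+h}\circ\Phi\leq c(\lambda+h)+h$. If $v$ is in the image of $\Phi$ and $I_\lambda(v)\geq c(\lambda)-h$, then
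$$\frac12\|v\|^2=\frac{I_{\lambda+h}(v)-I_\lambda(v)}h\leq\frac{c(\lambda+h)-c(\lambda)}h+2\leq\frac{R^2}2.$$
Deform $\Phi$ for unit time along the negative gradient of $I_\lambda$, with speed at most $1$. Take the speed to be $1$ where $I_\lambda\geq c(\lambda)-h/2$ and $\|v\|\leq R+1$, and $0$ where $I_\lambda\leq c(\lambda)-h$ or $\|v\|\geq R+2$. The boundary values do not move. On the new map of $\M F$,
$$I_\lambda\leq\max\{c(\lambda)-h/2,\ c(\lambda+h)+h-\alpha\}<c(\lambda)$$
for small $h$. This contradiction proves the claim. Since $c'$ is integrable on $(0,\lambda_0)$, there are points of differentiability $\lambda_j\downarrow0$ with $\lambda_jc'(\lambda_j)\to0$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{super}.} Let $\lambda_j$, $v_j$ be as in Lemma \ref{mono}. Write $\mu_j:=\mu^{v_j}=e^{w_j}$ and $\beta_j:=(1+\lambda_j)^{-1}$. The equation $I_{\lambda_j}'(v_j)=0$ means
$$v_j^+=\beta_jG^+(\mu_j-q),\qquad\Pi_0(\mu_j-q)=\lambda_jv_j^0.$$
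In particular $w_j$ is smooth and $\Pi_0(\mu_j-q)\to0$. Since $z(v_j)=G^-(\mu_j-q)$, we have
$$w_j=\beta_jG\mu_j+f_j+p_j,\qquad f_j:=-\beta_jGq+(1-\beta_j)G^-(\mu_j-q),\qquad p_j\in N.$$
Here $\beta_j\to1$ and $f_j\to-Gq$ in $C^1$. Along a subsequence $\mu_j\rightharpoonup\mu$, with $\mu-q\perp N$. Cases (ii) and (iii) of Proposition \ref{blow} would make $[g]$ resonant. So (i) holds, and a subsequence of $w_j$ converges uniformly to a function $w$ with
$$w-G(e^w-q)\in N,\qquad e^w-q\perp N.$$
Thus $w$ solves \eqref{eqw}, and it is smooth. The last statement of the theorem follows from the remark after \eqref{eqw}.
\hfill$\square$

\section{The hypotheses of Theorem \ref{super}}\label{s4}

\begin{lemma}\label{sard} The linear forms given by the right-hand side of \eqref{wall} form a closed subset of $N^*$ of Lebesgue measure zero.
\end{lemma}

\begin{proof} Normalize $\max\vp=1$. Along a convergent sequence of such forms, $I$ and $\nu(M)$ are bounded, and closedness follows by compactness. By Carath\'eodory's theorem we may take $\nu=\sum_{j=1}^{r+1}s_j\delta_{y_j}$ with $\vp(y_j)=0$. The form is then a value of the smooth map
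$$M^I\times M^{r+1}\times\R^{r+1}\to N^*,\qquad(x,y,s)\mapsto\sum_i\delta_{x_i}+\sum_js_j\delta_{y_j}.$$
Since $\nabla\vp(x_i)=0$, $\nabla\vp(y_j)=0$ and $\vp(y_j)=0$, every element in the range of the differential vanishes on $\vp$. So the form is a critical value, and Sard's theorem applies.
\end{proof}

The next result shows that a theorem valid for all smooth $q$, as ours are, cannot have \eqref{G} in place of \eqref{D} under its hypotheses on $P$.

\begin{prop}\label{sharp} Let $N$ be spanned by $1$ and $\vp$, with $\min\vp=0$ and $\max\vp=1$. Assume that $\vp$ vanishes at a single point $x_0$, which is a non-degenerate minimum. Let $k>1$ be a non-integer and let $A>0$. There is $\ve>0$ such that $Lw+q=e^w$ has no solution when $q$ is smooth and
$$|q|\leq A,\qquad\int_Mq=k,\qquad0<\int_Mq\vp<\ve.$$
\end{prop}

\begin{proof} Otherwise there are solutions $w_j$ with data $q_j$ such that $\int q_j\vp\to0$. Then $\mu_j\rightharpoonup k\delta_{x_0}$, and \eqref{dec} holds with $\beta_j=1$ and $f_j=-Gq_j$. Since $k$ is not an integer, we are in case (iii) of Proposition \ref{blow}, and the limit function there vanishes at $x_0$. Hence $p_j=c_j-t_j\vp$ for large $j$. Take $X=X_{x_0,s}$, with $s$ so small that $X\cdot\nabla\vp\geq0$. Then $X\cdot\nabla p_j\leq0$ and $X(x_0)=0$. Passing to the limit in \eqref{poh} with the help of \eqref{radial}, we get $nk-nk^2\geq0$. This contradicts $k>1$.
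\end{proof}

For $A$ large such data exist, already in $N$, and they satisfy \eqref{G}. We do not claim that they arise as $Q$-curvatures.

\begin{ex} Let $M=\Sigma_1\times\Sigma_2$, where the factors are closed surfaces of constant curvatures $-1$ and $-t<0$. Then $Q=(4t-1-t^2)/3$. On a product of eigenfunctions of $-\Delta_{\Sigma_1}$ and $-\Delta_{\Sigma_2}$ with eigenvalues $a$ and $b$, the operator $P$ acts as multiplication by
$$(a+b)^2-\frac{4t-2}3\,a+\frac{2t-4}3\,b.$$
Choose $t$ so that $(4t-2)/3$ is a positive eigenvalue of $-\Delta_{\Sigma_1}$. Then $r\geq1$.

If this eigenvalue is large, then $\kappa<0$ and $P$ has negative eigenvalues. By Theorem \ref{sub}, every negative function is the $Q$-curvature of a conformal metric.

Suppose instead that it is the first positive eigenvalue and lies in $[2,4]$, as happens for the Bolza surface \cite{SU}. Then $Q>0$, and $N$ is spanned by the constants and the first eigenfunctions of $\Sigma_1$, whatever $\Sigma_2$ is. So $\int Q\vp\geq c\kappa\max\vp$ for all non-negative $\vp\in N$, with $c>0$ depending only on $\Sigma_1$. Hence \eqref{D} holds when $\Sigma_2$ has large genus.
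\end{ex}

\section{Open questions}\label{s5}

\begin{open} In Theorem \ref{super}, is it enough to assume that $\kappa/\Lambda$ is not an integer, in place of non-resonance?
\end{open}

The approximate solutions in our proof come from bounded min-max levels. This information is not used in Proposition \ref{blow}, and it might exclude case (iii).

\begin{open} Let $\kappa>0$ and let $[g]$ be non-resonant. For $j\geq0$ let $\M S_j$ be the space of $j$-element subsets $S\subset M$ such that $\Lambda\sum_{x\in S}\vp(x)<\int_MQ\vp$ for every non-negative $\vp\in N\setminus\{0\}$. Is the Leray--Schauder degree of \eqref{eq0} equal, up to sign, to $\sum_j(-1)^j\chi(\M S_j)$, where $\chi$ is the Euler characteristic?
\end{open}

For $r=0$ this expression is $\prod_{j=1}^\ell(j-\chi(M))/\ell!$, which is the formula of Chen and Lin \cite{CL} for the mean field equation. A positive answer would give existence in some of the cases where both \eqref{A} and \eqref{D} fail.

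\end{document}
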